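\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\def\reals{{\mathbb R}}
\def\integers{{\mathbb Z}}
\def\prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\def\<{\langle}
\def\>{\rangle}
\def\bX{{\mathbf X}}
\def\htheta{\widehat{\theta}}
\def\hSigma{\widehat{\Sigma}}
\def\hOmega{\widehat{\Omega}}
\def\hsigma{\widehat{\sigma}}
\def\hv{\widehat{v}}
\def\tZ{\widetilde{Z}}
\def\sT{{\sf T}}
\def\id{{\rm I}}
\def\normal{{\sf N}}
\def\oP{o_{\rm P}}
\def\cB{{\cal B}}
\def\cV{{\cal V}}

\title{A Short Proof of Nearly Optimal Sample Size\\ for the Debiased Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider tests for single coefficients in a linear regression model with
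$p$ parameters, $s_0$ of them non-zero, and a subgaussian random design.
Javanmard and Montanari showed that, once the sample size $n$ dominates
$s_0(\log p)^2$, the debiased Lasso has negligible bias in most coordinates
and yields tests with nearly optimal average power.

We give a short proof of their bias bound and of their testing theorem.
It rests on one union bound over the integer points of a convex body, which
controls both the error of the Lasso and the bias left after debiasing. It uses
no covering numbers, no chaining, no bound on the size of the Lasso support, and
no earlier theorem on the Lasso or on restricted eigenvalues. The only tool we
quote is Bernstein's inequality.
\end{abstract}

\section{Introduction}

Suppose that we observe a matrix $\bX\in\reals^{n\times p}$ with i.i.d.\ rows
$X_1^\sT,\dots,X_n^\sT$, together with the responses
\begin{equation}\label{eq:model}
Y=\bX\theta_0+W\,,\qquad W\sim\normal(0,\sigma^2\id)\,,
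\end{equation}
where $W$ is independent of $\bX$. The vector $\theta_0\in\reals^p$ is
deterministic, and its support $S$ has $s_0$ elements. When $p$ exceeds $n$, the
standard estimator of $\theta_0$ is the Lasso \cite{Tib96}, by which we mean any
\begin{equation}\label{eq:lasso}
\htheta\in\arg\min_{\theta\in\reals^p}
\Big\{\frac1{2n}\|Y-\bX\theta\|_2^2+\lambda\|\theta\|_1\Big\}\,.
\end{equation}
To test the hypotheses $H_{0,i}:\theta_{0,i}=0$, one needs an estimator whose
distribution is approximately known. Let $\Sigma=\E(X_1X_1^\sT)$, and let
$\hOmega$ be an estimate of $\Omega=\Sigma^{-1}$. The debiased Lasso is
\begin{equation}\label{eq:debiased}
\htheta^u=\htheta+\frac1n\,\hOmega\bX^\sT(Y-\bX\htheta)\,.
\end{equation}

\subsection{Main idea and summary of contributions}

The coordinates of estimators of this form were shown to be approximately
Gaussian in \cite{ZZ14,GBRD14,JM14}, for $n$ dominating $(s_0\log p)^2$.
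Javanmard and Montanari \cite{JM13} lowered the requirement to $s_0(\log p)^2$,
for most coordinates and for general subgaussian designs. The sharper results of
\cite{JM18,BZ22,CMW23} need a Gaussian design, and the recent extension to heavy
tails in \cite{VO26} needs $s_0=o(\sqrt n/\log p)$. None of these contains the
theorems of \cite{JM13}.

The difficulty is to bound $\<u,\Omega(\hSigma-\Sigma)h\>$ for sparse $u$, where
$\hSigma=\bX^\sT\bX/n$ and the error $h=\htheta-\theta_0$ depends on $\bX$. In
\cite{JM13}, the restricted eigenvalue theorem of \cite{RZ13} and the oracle
inequalities of \cite{BRT09} are used to show that $h$ is small and has $O(s_0)$
non-zero entries. An $\eps$-net is then built for each pair of supports.

Known tools allow one to avoid the sparsity of $h$, since $h$ satisfies the cone
inequality $\|h\|_1\le C\sqrt{s_0}\|h\|_2$ of \cite{BRT09}. One way is to quote a
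generic chaining theorem for product processes \cite{Men16}; see \cite{BK19} for
an analysis of the Lasso through Gaussian widths. The most elementary way that we
know takes four steps \cite{MPT08,LW12,PV13}. One cuts a vector into sorted
sparse blocks, covers each coordinate ball by a volume argument, passes from the
net to the ball by a geometric series, and counts the supports. This leads us to
ask:
\begin{quote}
\emph{Is there one explicit finite set of test vectors from which the whole
theorem follows?}
\end{quote}
The integer vectors of squared length at most $s_0$ form such a set. After
scaling, a vector in the cone has its integer part in this set, and its
fractional part in the convex hull of this set. Our contributions are as follows.
\begin{description}
\item[Bias.] This observation (Lemma~\ref{lem:round}) replaces the four steps
above. It gives one deviation inequality, which we apply first to the Lasso error
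and then to the bias. The result is \cite[Theorem 2.3]{JM13}, proved from the
optimality condition of~\eqref{eq:lasso}.
\item[Level and power.] We view an average over coordinates as a test of one
randomly chosen coordinate. Both assertions of \cite[Theorem 3.1]{JM13} then
follow from a single limit, and the variances need not be controlled uniformly.
\end{description}
We keep from \cite{JM13} the splitting of the bias into two terms, the treatment
of the term containing $\hOmega-\Omega$, and the use of Bernstein's inequality for
a fixed pair of vectors. Deviation bounds that mix the $\ell_1$ and $\ell_2$ norms
are familiar from \cite{LW12}; what we simplify is their proof. Rounding to a grid
is an old device for bilinear forms of random matrices \cite{FKS89,FO05}, and we
count grid points as in Maurey's empirical method \cite{Pis81}.

\subsection{Definitions and notations}

Limits are taken as $n,p\to\infty$, with $\sigma>0$ fixed and $1\le s_0\le p/2$.
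(In the regime $p>n$ of \cite{JM13}, the last inequality follows from our
conditions on the sample size.) An event holds \emph{with high probability} if
its probability tends to one.

We write $[p]=\{1,\dots,p\}$, $e_i$ for the standard basis vectors, and $v_A$ for
the restriction of $v$ to $A\subseteq[p]$. For a matrix, $\|M\|_\infty$ is the
largest $\ell_1$ norm of a row. We use two norms on $\reals^p$:\footnote{The
definition of $\|v\|_{(\infty,k)}$ is printed in \cite{JM13} with the denominator
$\sqrt k$. The discussion that follows it, and the proofs there, use
$\sqrt{|A|}$.}
\[
\|v\|_{(\infty,k)}\equiv\max_{|A|\ge k}\frac{\|v_A\|_2}{\sqrt{|A|}}\,,
\qquad
\|v\|_{[k]}\equiv\max\Big\{\|v\|_2,\frac{\|v\|_1}{\sqrt k}\Big\}\,.
\]

For a random variable $\xi$ and $j\in\{1,2\}$, let
$\|\xi\|_{\psi_j}=\sup_{q\ge1}q^{-1/j}(\E|\xi|^q)^{1/q}$. For a random vector, we
take the supremum over its projections on unit vectors. We use Bernstein's
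inequality, and the moment bound from which it is derived, in the following form
\cite[Corollary 5.17 and Lemma 5.15]{Ver12}. There is an absolute constant $c_0>0$
such that independent centered variables with $\|\xi_i\|_{\psi_1}\le\kappa$
satisfy
\begin{align}
\prob\Big(\Big|\frac1n\sum_{i=1}^n\xi_i\Big|\ge\kappa t\Big)
&\le2e^{-c_0n\min(t^2,t)} &&\text{for all } t\ge0\,,\label{eq:bernstein}\\
\E e^{\xi_1}&\le e^{\kappa^2/c_0} &&\text{if }\kappa\le c_0\,.\label{eq:mgf}
\end{align}

\section{Debiasing the Lasso estimator}

Substituting \eqref{eq:model} in \eqref{eq:debiased} gives the usual decomposition
\begin{equation}\label{eq:decomp}
\sqrt n(\htheta^u-\theta_0)=Z+\Delta\,,\qquad
Z=\frac{\hOmega\bX^\sT W}{\sqrt n}\,,\qquad
\Delta=\sqrt n(\hOmega\hSigma-\id)(\theta_0-\htheta)\,.
\end{equation}
We work under the conditions of \cite{JM13}.
\begin{description}
\item[{\sc Assumption A1}.] We have $\Sigma_{ii}=1$ for all $i$, the eigenvalues
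of $\Sigma$ lie in $[C_{\min},C_{\max}]$, and
$\|\Omega^{1/2}X_1\|_{\psi_2}\le C_1$, for positive constants
$C_{\min},C_{\max},C_1$.
\item[{\sc Assumption A2}.] The matrix $\hOmega$ is computed from $\bX$, and
$\|\hOmega-\Omega\|_\infty=\oP(1/\sqrt{\log p})$.
\item[{\sc Assumption A3}.] We have $\lambda=a\sigma\sqrt{(\log p)/n}$ for a
constant $a\ge\sqrt2$.
\end{description}
From now on, $C,C_0,C_2,C_3$ are constants that depend only on $a$, $C_1$,
$C_{\min}$ and $C_{\max}$. The value of $C$ may change from line to line, and
$C_0$ is chosen last.

\begin{thm}\label{thm:bias}
Assume A1--A3 and $n\ge C_0s_0\log p$, with $C_0$ large enough. With high
probability, every $A\subseteq[p]$ satisfies
\begin{equation}\label{eq:allsets}
\|\Delta_A\|_2\le C\sigma\sqrt{\max(|A|,s_0)}\,
\Big(\sqrt{\frac{s_0}{n}}\,\log p+\sqrt{\log p}\,\|\hOmega-\Omega\|_\infty\Big)\,.
\end{equation}
In particular, for each fixed $c>0$,
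\begin{equation}\label{eq:bias}
\|\Delta\|_{(\infty,cs_0)}^2\le
\frac{C}{\min(c,1)}\,\frac{\sigma^2s_0(\log p)^2}{n}+\oP(1)\,.
\end{equation}
\end{thm}

Eq.~\eqref{eq:bias} is \cite[Theorem 2.3]{JM13}. There the condition on the sample
size appears in the proof, in the stronger form $n=\omega(s_0\log p)$. Some
condition is needed: if $s_0>n$ and the design is Gaussian, the Lasso misses a
non-zero coefficient, however large the coefficients are.

Section~\ref{sec:bias} contains the complete proof for every $a>\sqrt2$. This
includes the whole range reached by the argument of \cite{JM13}, whose Appendix~B
uses $\|\bX^\sT W\|_\infty\le n\lambda/2$ and hence needs $a\ge2\sqrt2$. The value
printed in \cite[Proposition 2.2]{JM13} is nevertheless $a=\sqrt2$. So that this
reading is covered too, Appendix~\ref{app:boundary} supplies the additional
argument for the boundary value.

As in \cite[Corollary 2.4]{JM13}, few coordinates can have a large bias.

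\begin{coro}
Assume A1--A3 and $n=\omega(s_0(\log p)^2)$. For each $\eps>0$, the number of
indices $i$ with $|\Delta_i|>\eps$ is $\oP(s_0)$.
\end{coro}
\begin{proof}
Fix $c>0$. If there are at least $cs_0$ such indices, then
$\|\Delta\|_{(\infty,cs_0)}>\eps$. By \eqref{eq:bias}, this has vanishing
probability.
\end{proof}

\section{Constructing $p$-values and hypothesis testing}

Let $\hsigma$ be any consistent estimator of $\sigma$, and put
$\tau_i=[\hOmega\hSigma\hOmega^\sT]_{ii}^{1/2}$. The $p$-value assigned to
$H_{0,i}$ in \cite{JM13} is
\[
P_i=2\Big(1-\Phi\Big(\frac{\sqrt n\,|\htheta^u_i|}{\hsigma\tau_i}\Big)\Big)\,,
\]
with $\Phi$ the standard normal distribution function. Fix $\alpha\in(0,1)$ and
let $z_\alpha=\Phi^{-1}(1-\alpha/2)$. We reject, and write $T_i=1$, when
$P_i\le\alpha$, that is, when $\sqrt n|\htheta_i^u|\ge z_\alpha\hsigma\tau_i$.
The benchmark is the power of the two-sided test for a Gaussian mean,
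\[
G(\alpha,u)\equiv\prob\big(|\normal(u,1)|\ge z_\alpha\big)
=2-\Phi(z_\alpha+u)-\Phi(z_\alpha-u)\,.
\]

\begin{thm}\label{thm:test}
Assume A1--A3 and $n=\omega(s_0(\log p)^2)$, and let
$\mu_i=\sqrt n\,\theta_{0,i}/(\sigma\sqrt{\Omega_{ii}})$. For any deterministic
sets $A\subseteq[p]$ with $|A|\ge s_0$,
\begin{equation}\label{eq:average}
\frac1{|A|}\sum_{i\in A}\prob(T_i=1)=\frac1{|A|}\sum_{i\in A}G(\alpha,|\mu_i|)+o(1)\,.
\end{equation}
In particular,
\begin{equation}\label{eq:levelpower}
\lim_{n\to\infty}\frac1{p-s_0}\sum_{i\in S^c}\prob(T_i=1)=\alpha\,,\qquad
\lim_{n\to\infty}\frac{\sum_{i\in S}\prob(T_i=1)}{\sum_{i\in S}G(\alpha,|\mu_i|)}=1\,.
\end{equation}
\end{thm}

Eq.~\eqref{eq:levelpower} is \cite[Theorem 3.1]{JM13}, with limits in place of
one-sided bounds. The proof is in Section~\ref{sec:test}.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:bias}}\label{sec:bias}

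For an integer $k\ge1$, let
\[
\cB=\{v\in\reals^p:\ \|v\|_1\le k,\ \|v\|_2^2\le k\}\,,\qquad
\cV=\cB\cap\integers^p\,.
\]
Thus $\cB$ is the ball of radius $\sqrt k$ for the norm $\|\cdot\|_{[k]}$.

\begin{lemma}\label{lem:round}
We have $|\cV|\le(2p+1)^k$, and
$\max_{v\in\cB}|\<v,x\>|\le2\max_{z\in\cV}|\<z,x\>|$ for all $x\in\reals^p$.
\end{lemma}
\begin{proof}
Each point of $\cV$ is a sum of $k$ vectors from $\{0,\pm e_1,\dots,\pm e_p\}$,
which gives the count. Given $v\in\cB$, round its entries towards zero to get
$z\in\cV$. The weights $|v_i-z_i|$ are at most $1$ and add up to at most $k$. So
$|\<v-z,x\>|$ is at most the sum of the $\min(k,p)$ largest $|x_i|$. This sum
equals $\<z',x\>$ for a vector $z'\in\cV$ with entries in $\{0,\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:dev}
Assume A1, $p\ge3$ and $k\log p\le n$. With probability at least $1-4p^{-k}$, for
both $M\in\{\id,\Omega\}$ and all $u,v\in\reals^p$,
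\begin{equation}\label{eq:dev}
|\<u,M(\hSigma-\Sigma)v\>|\le C_2\sqrt{\frac{k\log p}{n}}\;\|u\|_{[k]}\|v\|_{[k]}\,.
\end{equation}
\end{lemma}
\begin{proof}
By A1, $\<x,X_1\>$ has $L^{2q}$ norm at most $C_1\sqrt{2qC_{\max}}\,\|x\|_2$. The
Cauchy--Schwarz inequality therefore gives, with $K=4C_1^2C_{\max}$,
\begin{equation}\label{eq:product}
\big\|\<x,X_1\>\<y,X_1\>-\<x,\Sigma y\>\big\|_{\psi_1}\le K\|x\|_2\|y\|_2\,.
\end{equation}
Hence, for $u,v\in\cV$, the form $\<Mu,(\hSigma-\Sigma)v\>$ is an average of $n$
independent centered variables of $\psi_1$ norm at most $Ck$. Apply
\eqref{eq:bernstein} with $t=\max(1,5/c_0)\sqrt{k(\log p)/n}$. Except with
probability $2p^{-5k}$, we get
\[
|\<u,M(\hSigma-\Sigma)v\>|\le Ck\sqrt{k(\log p)/n}\,.
\]
Take a union bound over the two matrices and the $|\cV|^2\le p^{4k}$ pairs.
Lemma~\ref{lem:round}, used once in each argument, extends the bound to
$u,v\in\cB$ at the cost of a factor $4$. By homogeneity, this is \eqref{eq:dev}.
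\end{proof}

We now prove the theorem. We work on the event of Lemma~\ref{lem:dev} with
$k=s_0$, and set $\delta=C_2\sqrt{s_0(\log p)/n}$. Taking $C_0$ large makes
$\delta$ as small as we wish. Let $h=\htheta-\theta_0$ and $g=\bX^\sT W/n$. The
optimality condition for \eqref{eq:lasso} is
\begin{equation}\label{eq:kkt}
\hSigma h=g-\lambda\hv\,,\qquad\text{where }\ \|\hv\|_\infty\le1\
\text{ and }\ \hv_j\htheta_j=|\htheta_j|\ \text{ for all }j\,.
\end{equation}

\paragraph{The noise.}
Taking $u=v=e_j$ in \eqref{eq:dev} gives $\hSigma_{jj}\le1+\delta$. Given $\bX$, we
have $g_j\sim\normal(0,\sigma^2\hSigma_{jj}/n)$. Thus, for fixed $a'>\sqrt2$ and
$C_0$ large enough,
\begin{equation}\label{eq:noise}
\prob\big(\|g\|_\infty>(a'/a)\lambda\,\big|\,\bX\big)\le2p^{\,1-a'^2/(2+2\delta)}\to0\,.
\end{equation}
The choice $a'=2a$ shows that $\|\hSigma h\|_\infty\le3\lambda$ with high
probability.

\paragraph{The Lasso error.}
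We claim that, with high probability,
\begin{equation}\label{eq:error}
\|h\|_{[s_0]}\le C\lambda\sqrt{s_0}\,.
\end{equation}
Let $a>\sqrt2$ (for $a=\sqrt2$, see Appendix~\ref{app:boundary}). By
\eqref{eq:noise} with $a'=(a+\sqrt2)/2$, we may assume
$\|g\|_\infty\le(1-\eta)\lambda$, where $\eta=1-a'/a\in(0,1)$. Since
$\hv_jh_j=|h_j|$ outside $S$, we have $\<\hv,h\>\ge\|h\|_1-2\|h_S\|_1$. The scalar
product of \eqref{eq:kkt} with $h$ then gives
\begin{equation}\label{eq:basic}
\<h,\hSigma h\>+\eta\lambda\|h\|_1\le2\lambda\sqrt{s_0}\,\|h\|_2\,.
\end{equation}
Dropping the first term, we get $\|h\|_{[s_0]}\le(2/\eta)\|h\|_2$. So
\eqref{eq:dev} with $M=\id$ yields, for small $\delta$,
\[
\<h,\hSigma h\>\ge(C_{\min}-4\delta/\eta^2)\|h\|_2^2\ge\tfrac12C_{\min}\|h\|_2^2\,.
\]
Returning to \eqref{eq:basic}, we find $\|h\|_2\le4\lambda\sqrt{s_0}/C_{\min}$,
and \eqref{eq:error} follows.

\paragraph{The bias.}
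Since $\Omega\Sigma=\id$, we can write
\[
-\Delta/\sqrt n=\Omega(\hSigma-\Sigma)h+(\hOmega-\Omega)\hSigma h\,.
\]
Let $u$ be a unit vector supported on $A$, and put $\ell=\max(|A|,s_0)$. Then
$\|u\|_1\le\sqrt\ell$ and $\|u\|_{[s_0]}\le\sqrt{\ell/s_0}$. By \eqref{eq:dev} with
$M=\Omega$, and by \eqref{eq:error},
\[
\frac{|\<u,\Delta\>|}{\sqrt n}
\le\delta\|u\|_{[s_0]}\|h\|_{[s_0]}+\|u\|_1\|\hOmega-\Omega\|_\infty\|\hSigma h\|_\infty
\le C\lambda\sqrt\ell\,\big(\delta+\|\hOmega-\Omega\|_\infty\big)\,.
\]
Maximizing over $u$ gives \eqref{eq:allsets}. Squaring, dividing by $|A|\ge cs_0$
and using A2 gives \eqref{eq:bias}.\qed

\subsection{Proof of Theorem~\ref{thm:test}}\label{sec:test}

Draw $J$ uniformly from $A$, independently of the data, so that the left side of
\eqref{eq:average} is $\prob(T_J=1)$. By Theorem~\ref{thm:bias},
$\E(\Delta_J^2\,|\,\bX,W)=\|\Delta_A\|_2^2/|A|=\oP(1)$. Hence $\Delta_J=\oP(1)$, by
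the conditional Markov inequality.

Next consider $\tau_J=\|\bX\hOmega^\sT e_J\|_2/\sqrt n$. The triangle inequality
gives
\[
\Big|\tau_J-\frac{\|\bX\Omega e_J\|_2}{\sqrt n}\Big|
\le\|\hOmega-\Omega\|_\infty\max_j\hSigma_{jj}^{1/2}=\oP(1)\,.
\]
Given $J$, the variable $\|\bX\Omega e_J\|_2^2/n$ has mean
$\Omega_{JJ}\ge1/C_{\max}$, and variance at most $C/n$ by \eqref{eq:product}.
Therefore $\tau_J/\sqrt{\Omega_{JJ}}\to1$ in probability.

Given $(\bX,J)$, the variable $Z_J$ is $\normal(0,\sigma^2\tau_J^2)$. We can thus
write $Z_J=\sigma\tau_J\tZ$, with $\tZ$ standard normal and independent of $J$. By
\eqref{eq:decomp}, the test statistic and its threshold satisfy
\[
\frac{\sqrt n\,\htheta^u_J}{\sigma\sqrt{\Omega_{JJ}}}=\mu_J+\tZ+\oP(1)\,,\qquad
\frac{z_\alpha\hsigma\tau_J}{\sigma\sqrt{\Omega_{JJ}}}=z_\alpha+\oP(1)\,.
\]
The variable $|\mu_J+\tZ|$ has a density bounded by $1$, so it lies within $\eps$
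of $z_\alpha$ with probability at most $2\eps$, for every $\eps>0$. It follows that
\[
\prob(T_J=1)=\prob(|\mu_J+\tZ|\ge z_\alpha)+o(1)=\E\,G(\alpha,|\mu_J|)+o(1)\,,
\]
which is \eqref{eq:average}. To obtain \eqref{eq:levelpower}, take $A=S^c$ and
$A=S$, and use $G(\alpha,u)\ge G(\alpha,0)=\alpha$.\qed

\appendix
\section{Proof of Eq.~\eqref{eq:error} at the boundary value $a=\sqrt2$}
\label{app:boundary}

Nothing in this appendix is needed for $a>\sqrt2$. At $a=\sqrt2$ there is no
constant margin between $\|g\|_\infty$ and $\lambda$, and \eqref{eq:basic} is not
available. We instead compare $\htheta$ with the population Lasso, as in
\cite{vdG18}, and measure the excess of the noise over the penalty in $\ell_2$, as
in \cite{SZ13,Bel18}.

By scaling, assume $\sigma=1$. Put
\[
L=\log p\,,\qquad \eps=s_0\lambda^2\le2/C_0\,,\qquad \rho=\frac{\log L}{2L}\,.
\]
Note that $n\lambda^2=2L$ and $\lambda\le\sqrt\eps$, and that $0<\rho<1$ for
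$p\ge3$.

\paragraph{The population Lasso.}
Let $\theta^*$ minimize
$\frac12\<\theta-\theta_0,\Sigma(\theta-\theta_0)\>+\lambda\|\theta\|_1$, and let
$b=\theta_0-\theta^*$. Then $\Sigma b=\lambda v^*$ for a subgradient $v^*$ of the
$\ell_1$ norm at $\theta^*$. Since $v_j^*b_j\le0$ outside $S$, we have
$C_{\min}\|b\|_2^2\le\lambda\sqrt{s_0}\|b\|_2$. Therefore
\[
\|b\|_2\le C\sqrt\eps\,,\qquad\|v^*\|_2^2\le Cs_0\,.
\]
The set $T=\{j:|v_j^*|>1/4\}$ has size at most $Cs_0$ and contains the support of
$\theta^*$. So $b$ is supported on $S\cup T$, and $\|b\|_{[s_0]}\le C\sqrt\eps$. Let
\[
d=\htheta-\theta^*\,,\qquad t=\lambda\|d\|_1\,,\qquad Q=\<d,\hSigma d\>\,.
\]
As $h=d-b$, it suffices to prove that $t\le C\eps$ and $\|d\|_2^2\le C\eps$ with
high probability.

Let $r=W+\bX b$, and let $\zeta=\bX^\sT r/n-\lambda v^*$, which has mean zero.
Eq.~\eqref{eq:kkt} becomes $\hSigma d=\zeta-\lambda(\hv-v^*)$. Moreover,
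$(\hv_j-v_j^*)d_j\ge(1-|v_j^*|)|d_j|$ for every $j$. Indeed, if $\theta_j^*=0$ then
$\hv_jd_j=|d_j|$. Otherwise the right side vanishes, and the left side is
non-negative by monotonicity of subgradients. Hence
\begin{equation}\label{eq:Q}
Q\le\sum_{j=1}^p\big(|\zeta_j|-\lambda(1-|v_j^*|)\big)|d_j|\,.
\end{equation}

\paragraph{The excess noise.}
Integrating over $W_1$ gives $\E e^{\pm\lambda X_{1j}r_1}=\E e^U$, where
$U=\lambda^2X_{1j}^2/2\pm\lambda X_{1j}\<b,X_1\>$. Here
$\E U=\lambda^2/2\pm\lambda^2v_j^*$, and \eqref{eq:product} gives
$\|U-\E U\|_{\psi_1}\le C\lambda\sqrt\eps$. This is at most $c_0$ when $C_0$ is
large. By \eqref{eq:mgf} and the independence of the rows,
\[
\E e^{\pm n\lambda\zeta_j}\le\exp\big\{n\lambda^2(\tfrac12+C_3\eps)\big\}\,.
\]
Define $m_j=\big(|\zeta_j|-\lambda(1-|v_j^*|+C_3\eps-\rho)\big)_+$. Since
$x_+^2\le e^x$ for all real $x$,
\[
\E m_j^2\le\frac{2}{(n\lambda)^2}\exp\big\{2L(|v_j^*|-\tfrac12+\rho)\big\}
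=\frac{p^{2|v_j^*|-1}}{n}\,.
\]
The indices with $|v_j^*|\le1/L$ thus contribute at most $e^2/n$ to $\E\|m\|_2^2$.
There are at most $Cs_0L^2$ other indices outside $T$, and each contributes at most
$1/(n\sqrt p)$. For $j\in T$ we use instead
$\E m_j^2\le2\E\zeta_j^2+2\rho^2\lambda^2\le C/n$. Altogether
$\E\|m\|_2^2\le Cs_0/n$.

Since $\rho\eps=(s_0/n)\log L$, Markov's inequality gives $\|m\|_2^2\le\rho\eps$
with high probability. Then \eqref{eq:Q} implies
\begin{equation}\label{eq:basic2}
Q+\rho t\le C_3\eps t+\sqrt{\rho\eps}\,\|d\|_2\,.
\end{equation}

\paragraph{Conclusion.}
Apply Lemma~\ref{lem:dev} with $k=\lfloor\gamma n/L\rfloor$, where
$\gamma=\min\{1,C_{\min}^2/(4C_2^2)\}$. For $C_0\ge1/\gamma$ we have
$k\ge\gamma/\lambda^2$. So, with high probability,
$Q\ge\frac12C_{\min}(\|d\|_2^2-t^2/\gamma)$, which gives
\[
\|d\|_2\le C(\sqrt Q+t)\,.
\]
For $C_0$ large we have $\E r_1^2\le2$ and $\E r_1^4\le C$, so $\|r\|_2^2\le4n$
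with high probability. Since $\lambda\hv=\bX^\sT(r-\bX d)/n$, it follows that
$\lambda\<\hv,d\>\le\<r,\bX d\>/n\le2\sqrt Q$. Also
$\<\hv,d\>\ge\|d\|_1-2\|d_T\|_1$, and therefore
\[
t\le2\sqrt Q+C\sqrt\eps\,\|d\|_2\,.
\]
For small $\eps$, the last two displays give $t+\|d\|_2\le C\sqrt Q$. The right
side of \eqref{eq:basic2} is then at most $Q/2+C(\eps^2+\rho\eps)$, and we obtain
\[
\|d\|_2^2+t^2+\rho t\le C(\eps^2+\rho\eps)\,,
\]
where we may take $C\ge1$. This forces $t\le C\eps$, because otherwise both
$t^2>C\eps^2$ and $\rho t>C\rho\eps$. It also gives $\|d\|_2^2\le2C\eps$.\qed

\end{document}
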